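# The Third-Order Asymptotics of All Classical-Quantum Channels with Positive Dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, up to a constant factor, how many messages can be sent with average error probability $\varepsilon$ through $n$ uses of a finite classical-quantum channel with positive $\varepsilon$-dispersion. The logarithm of this number equals the normal approximation plus $\kappa\log n+O(1)$. The coefficient $\kappa$ is $0$, $\frac14$ or $\frac12$, and it can be read off from the eigenvalues and eigenvectors of the output states. No symmetry, commutativity, rank or uniqueness assumption is made. In particular, $\kappa=\frac12$ if the output states have full rank, and $\kappa=0$ if they are pure. Shared entanglement increases the number of messages by at most a constant factor.

## I. Introduction

Let $M^*(n,\varepsilon)$ be the size of the largest code of length $n$ with average error probability at most $\varepsilon$. For a discrete memoryless channel (DMC) with capacity $C$ and $\varepsilon$-dispersion $V_\varepsilon>0$, it is known [1]–[3] that

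$$\log M^*(n,\varepsilon)=nC+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+O(\log n).$$

Hayashi [2] asked for the true size of the last term. Polyanskiy [4] showed that it is at least $\frac12\log n+O(1)$ when the reverse dispersion is positive. Tomamichel and Tan [5] proved the matching upper bound for every DMC with $V_\varepsilon>0$, and asked for a bound that is tight for the remaining channels. Altuğ and Wagner [6] settled the symmetric singular channels, and Moulin [7] bounded the constant term for nonsingular ones.

The same question arises when the outputs are quantum states. There, $C$ is the Holevo capacity [8], and the second-order term was found by Tomamichel and Tan [9], building on [10], [11]. Third-order expansions have recently been obtained under symmetry assumptions. Song, Wang, Tomamichel and Fang [12] found the term $\frac12\log n$ for depolarizing channels. In [13, Sec. 10], a dichotomy between $0$ and $\frac12\log n$ is proved for entanglement-assisted coding over a class of covariant channels, with a criterion that is the counterpart of the singularity condition used below. Logarithmic terms for joint source-channel coding over classical-quantum channels are studied in [14].

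This paper treats every finite classical-quantum channel with $V_\varepsilon>0$. We show that

$$\log M^*(n,\varepsilon)=nC+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+\kappa\log n+O(1)$$

with an explicit $\kappa\in\{0,\frac14,\frac12\}$.

The main difficulty is achievability. In the classical proof, the factor $\sqrt n$ is gained by comparing the likelihoods of two codewords for the same output, and this comparison has no meaning for noncommuting states. Pinching restores commutativity but loses a multiple of $\log n$. Bounds that compare a codeword only with the average output [16], [17] do not see the gain even for a DMC.

We instead add codewords one at a time and keep the measurement optimal throughout. The gain from each new codeword is written as an integral of eigenvalue counts. Two estimates then control the error at the required precision $n^{-1/2}$. The first is a union bound for random subspaces in Schatten norms. The second shows that the vectors carrying a codeword cannot concentrate at the decoding threshold.

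The converse combines three classical devices: a mixture over types [2], [5], a tilted output distribution as in [7], and a reference concentrated near the threshold as in [6], [18]. The last two do not commute in the quantum case, and we join them through an operator inverse.

## II. Notation and Preliminaries

### A. Classical-Quantum Channels

A channel assigns a state $\rho_x$ on a finite-dimensional space to each letter $x$ of a finite alphabet $\mathcal X$. Logarithms are natural, $\|\cdot\|_p$ is the Schatten norm, and logarithms and powers of a state are taken on its support. Put

$$D(\rho\|\omega)=\operatorname{Tr}\rho(\log\rho-\log\omega),\qquad V(\rho\|\omega)=\big\|(\log\rho-\log\omega-D(\rho\|\omega))\rho^{1/2}\big\|_2^2 .$$

For a distribution $P$ on $\mathcal X$, let $\sigma_P=\sum_xP(x)\rho_x$. The capacity is $C=\max_P\sum_xP(x)D(\rho_x\|\sigma_P)$.

All maximizers have the same output $\sigma$, and $D(\rho_x\|\sigma)\le C$ for every $x$ [19]. We restrict the space to the support of $\sigma$, so that $\sigma>0$. With $\mathcal X_C=\{x:D(\rho_x\|\sigma)=C\}$, the set of maximizers is

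$$\Pi=\{P:\operatorname{supp}P\subset\mathcal X_C,\ \sigma_P=\sigma\}.$$

Let $v_x=V(\rho_x\|\sigma)$ and $v(P)=\sum_xP(x)v_x$. The *$\varepsilon$-dispersion* $V_\varepsilon$ is $\min_\Pi v$ if $\varepsilon<\frac12$ and $\max_\Pi v$ otherwise. Let $\Pi_\varepsilon=\{P\in\Pi:v(P)=V_\varepsilon\}$ for $\varepsilon\ne\frac12$, and let $\Pi_{1/2}=\Pi$. We write $\mathcal X_\varepsilon$ for the union of the supports of the members of $\Pi_\varepsilon$. We fix $P^*\in\Pi_\varepsilon$ with support $\mathcal X_\varepsilon$. If $V_\varepsilon>0$, then $v(P^*)>0$.

A set of letters is *singular* if any two eigenvectors of its states that have different nonzero eigenvalues are orthogonal. Equivalently, there is a Hermitian $L$ such that

$$L\rho_x=\rho_x\log\rho_x \tag{1}$$

for every $x$ in the set. For a DMC this is the notion used in [6].

Suppose that $\mathcal X_\varepsilon$ is singular. Then $L$ is unique, because $\sigma_{P^*}>0$, and it commutes with $\sigma$. Moreover,

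$$v_x=\operatorname{Tr}\rho_x(L-\log\sigma-C)^2\qquad(x\in\mathcal X_\varepsilon). \tag{2}$$

In this case we call any letter that satisfies (1) *regular*, and we put $b_x=\operatorname{Tr}\rho_x(\log\rho_x-L)$.

Exactly one of the following cases holds, and it defines $\kappa$.

| Case | Condition | $\kappa$ |
|---|---|---|
| a) | $\mathcal X_\varepsilon$ is not singular | $1/2$ |
| b) | $\mathcal X_\varepsilon$ is singular, and $b_x\neq0$ for some $x\in\mathcal X_C$ | $1/2$ |
| c) | $\mathcal X_\varepsilon$ is singular, $b_x=0$ on $\mathcal X_C$, and $\mathcal X_C$ is not singular | $1/4$ |
| d) | $\mathcal X_C$ is singular | $0$ |

### B. Codes and the Log-Likelihood Ratio

A code consists of words $\mathbf x_1,\dots,\mathbf x_M\in\mathcal X^n$ and a measurement $\{E_m\}$. Its error probability is $p_{\rm err}=1-\frac1M\sum_m\operatorname{Tr}E_m\rho_{\mathbf x_m}$, where $\rho_{\mathbf x}=\bigotimes_i\rho_{x_i}$. We abbreviate

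$$z=\Phi^{-1}(\varepsilon),\qquad\tau_n=nC+z\sqrt{nV_\varepsilon},\qquad\boldsymbol\sigma=\sigma^{\otimes n},\qquad\varphi(y)=\frac y{1+y}.$$

The relation $X\lesssim Y$, for numbers or operators, means that $X$ is at most $Y$ times a constant depending only on the channel and $\varepsilon$. The letter $c$ denotes small positive constants of this kind, and $n$ is always large.

Let $\rho=\sum_a\lambda_aS_a$ and $\omega=\sum_b\mu_bS_b'>0$ be spectral decompositions, with all $\lambda_a>0$. The Nussbaum–Szkoła variable $Z$ of $(\rho,\omega)$ [20] takes the value $\log(\lambda_a/\mu_b)$ with probability $\lambda_a\operatorname{Tr}S_aS_b'$. Its mean is $D(\rho\|\omega)$ and its variance is $V(\rho\|\omega)$. For tensor products it is a sum of independent variables.

We also write $Z$ for the map $X\mapsto X\log\rho-(\log\omega)X$, which is self-adjoint for the Hilbert–Schmidt inner product. Its spectral distribution in the unit vector $\rho^{1/2}$ is the law just described.

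Suppose that $Z$ is a sum of $n$ independent, uniformly bounded variables, with mean $\bar Z$ and standard deviation $\varsigma$. Let $\xi$ be an independent variable with a fixed integrable law. The Berry–Esseen theorem gives

$$\sup_y\big|\Pr[Z+\xi\le\bar Z+y\varsigma]-\Phi(y)\big|\lesssim1/\varsigma. \tag{3}$$

If $\varsigma^2\gtrsim n$, it also gives

$$\sup_y\Pr[y\le Z\le y+w]\lesssim(1+w)/\sqrt n. \tag{4}$$

## III. Main Result and Proof

**Theorem 1.** *For every classical-quantum channel with a finite input alphabet and every $\varepsilon\in(0,1)$ with $V_\varepsilon>0$,*

$$\log M^*(n,\varepsilon)=nC+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+\kappa\log n+O(1).$$

*The same expansion holds if the sender and the receiver share arbitrary entanglement.*

**Remark 1.** Full-rank states satisfying (1) all equal $e^L$. Hence every channel with full-rank outputs and $V_\varepsilon>0$ falls under Case a). Pure states satisfy (1) with $L=0$, so pure-state channels fall under Case d). For commuting states, the theorem answers the question of [5] for all DMCs with $V_\varepsilon>0$.

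**Remark 2.** A letter that no capacity-achieving distribution uses can change $\kappa$.

For Case b), take the pure states $\sqrt{1-p}\,|0\rangle\pm\sqrt p\,|1\rangle$ with $0<p<\frac12$. Add the diagonal mixed state $\omega$ with $\langle1|\omega|1\rangle>p$ and $D(\omega\|\sigma)=C$.

For Case c), take the binary erasure channel with outputs $|0\rangle,|1\rangle,|e\rangle$ and erasure probability $0<p<\frac12$. Add the state $|\psi\rangle\langle\psi|+p|1\rangle\langle1|$, where $\psi=\sqrt{1-2p}\,|0\rangle+\sqrt p\,|e\rangle$.

In both examples the added letter leaves $C$, $\Pi$ and $V_\varepsilon$ unchanged, and $\kappa=0$ without it.

The proof has five parts. Section III-A gives one-shot bounds. Section III-B chooses a random code. Section III-C estimates how its codewords occupy the spectrum of $\boldsymbol\sigma$. Sections III-D and III-E prove achievability and the converse. Standard facts of matrix analysis [28] are used freely.

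### A. One-Shot Bounds

The first lemma is not new. Part (i) is the meta-converse [3], [21]. Part (ii) is the argument of [20] with its scalar minimization carried out exactly.

**Lemma 2.** *Let $\Lambda>0$.*

*(i) Every code of size $M$, with or without shared entanglement, satisfies*

$$p_{\rm err}\ge\min_{\mathbf x}\,[1-\operatorname{Tr}(\rho_{\mathbf x}-\Lambda)_+]-\operatorname{Tr}\Lambda/M.$$

*(ii) Every state $\rho=\sum_a\lambda_aS_a$ satisfies*

$$1-\operatorname{Tr}(\rho-\Lambda)_+\ge\sum_a\lambda_a\operatorname{Tr}S_a(1+\lambda_a\Lambda^{-1})^{-1}.$$

*Proof.* (i) Let $\omega_{m,\mathbf x}$ be the subnormalized state of the receiver's share when message $m$ produces the input $\mathbf x$. The sum $\sum_{\mathbf x}\omega_{m,\mathbf x}$ does not depend on $m$. Define

$$T_{\mathbf x}=\frac1M\sum_m\operatorname{Tr}_{\rm share}[E_m(1\otimes\omega_{m,\mathbf x})].$$

Then $0\le T_{\mathbf x}\le\Pr[\mathbf x]\,1$ and $\sum_{\mathbf x}T_{\mathbf x}=1/M$. The success probability is $\sum_{\mathbf x}\operatorname{Tr}T_{\mathbf x}(\rho_{\mathbf x}-\Lambda)+\operatorname{Tr}\Lambda/M$, which gives the claim.

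(ii) Let $T$ project onto the positive eigenspace of $\rho-\Lambda$, and write $\Lambda=\sum_b\mu_bS_b'$. The left side is at least

$$\sum_{a,b}\Big(\lambda_a\|S_a(1-T)S_b'\|_2^2+\mu_b\|S_aTS_b'\|_2^2\Big)\ge\sum_{a,b}\frac{\lambda_a\mu_b}{\lambda_a+\mu_b}\|S_aS_b'\|_2^2.\qquad\square$$

The next lemma measures the gain from one more codeword. Greedy constructions of classical codes were studied in [23], and operators such as $(\sum_m\rho_m^2)^{1/2}$ are familiar from strong converses [24].

**Lemma 3.** *Let $\rho,\rho_1,\dots,\rho_M$ be independent, identically distributed random states, and let $\Lambda=2(\sum_{m\le M}\rho_m^2)^{1/2}$. The optimal measurement for $\rho_1,\dots,\rho_M$ has expected success probability at least $\mathbb E\operatorname{Tr}(\rho-\Lambda)_+$.*

*Proof.* Let $\{E_m\}$ maximize $\sum_{m\le k}\operatorname{Tr}E_m\rho_m$, and call the maximum $\Sigma_k$. By the optimality conditions [22], the operator $\Gamma=\sum_m\rho_mE_m$ is positive semidefinite and satisfies $\Gamma E_m=\rho_mE_m$. Hence

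$$\Gamma^2=\sum_m\rho_mE_m\rho_m\le\sum_{m\le k}\rho_m^2 .$$

For a projection $T$, use $T$ for the new state $\rho_{k+1}$ and $(1-T)E_m(1-T)$ for the old ones. This gives $\Sigma_{k+1}\ge\Sigma_k+\operatorname{Tr}T(\rho_{k+1}-2\Gamma)$. Therefore

$$\Sigma_{k+1}-\Sigma_k\ge\operatorname{Tr}\Big(\rho_{k+1}-2\big(\textstyle\sum_{m\le k}\rho_m^2\big)^{1/2}\Big)_+ .$$

This also holds for $k=0$, with $\Sigma_0=0$. The expectation of the right side is at least $\mathbb E\operatorname{Tr}(\rho-\Lambda)_+$. Sum over $k<M$. $\square$

The following lemma replaces the union bound.

**Lemma 4.** *Let $Y_1,\dots,Y_M\ge0$ be independent and identically distributed, with finitely many values. For $1\le q\le2$,*

$$\Big\|\mathbb E\,\varphi\Big(\sum_mY_m\Big)\Big\|_q\le3M\,\|\mathbb E\,\varphi(Y_1)\|_q .$$

*Proof.* Let $\mathcal H$ be the underlying space. Put $F_m=\varphi(Y_m)$ and $\bar F=\mathbb EF_1$. Define $W:\mathcal H^{\oplus M}\to\mathcal H\oplus\mathcal H^{\oplus M}$ by

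$$W(y_m)_m=\Big(\sum_mF_m^{1/2}y_m,\ \big((1-F_m)^{1/2}y_m\big)_m\Big).$$

This map is injective, and its range is the graph of $(y_m)\mapsto\sum_mY_m^{1/2}y_m$. The projection onto this range, compressed to $\mathcal H$, is $\varphi(\sum_mY_m)$. The compression of $WW^*$ to $\mathcal H$ is $\sum_mF_m$.

Also $W^*W=1+\Xi$, where $\Xi$ has blocks $F_m^{1/2}F_{m'}^{1/2}$ off the diagonal and zero blocks on it. The difference between $WW^*$ and the range projection has the same nonzero eigenvalues as $\Xi$. Thus

$$\Big\|\varphi\Big(\sum_mY_m\Big)-\sum_mF_m\Big\|_q\le\|\Xi\|_q .$$

Write $F_m^{1/2}=\bar F^{1/2}U_m$ with $\mathbb EU_mU_m^*\le1$. For any $X$, let $\Xi(X)$ have off-diagonal blocks $U_m^*XU_{m'}$ and zero diagonal blocks. Then $\Xi=\Xi(\bar F)$.

Independence gives $\mathbb E\|\Xi(X)\|_2^2\le M^2\|X\|_2^2$. By Cauchy–Schwarz, the full block matrix $(U_m^*XU_{m'})$ has expected trace norm at most $M\|X\|_1$, and so does its block diagonal. Hence $\mathbb E\|\Xi(X)\|_1\le2M\|X\|_1$.

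The Riesz–Thorin theorem for Schatten classes now gives $(\mathbb E\|\Xi\|_q^q)^{1/q}\le2M\|\bar F\|_q$. The claim follows. $\square$

For operators $r\ge0$ and $0<G\le1$, define

$$K=r(1+rGr)^{-1}r,\qquad A=K^2(1+K)^{-1}. \tag{5}$$

On the support of $r$ we have $K^{-1}=r^{-2}+G_r$, where $G_r$ is the compression of $G$ to that support.

**Lemma 5.** *We have $K\le r^2$, $K\le\varphi(r^2)+A$ and $KGK\le2A$. On the support of $r$, we have $A^{-1}\ge r^{-2}+\frac12r^{-4}$.*

*Proof.* The first bound is immediate. The second follows from $K=\varphi(K)+A$ and the operator monotonicity of $\varphi$. For the third, $G_r\le1$ and $G_r\le K^{-1}$ imply $G_r^{-1}\ge(1+K)/2$. Finally,

$$K^{-2}=(r^{-2}+G_r)^2\ge\tfrac12r^{-4}-G_r^2\ge\tfrac12r^{-4}-G_r ,$$

and $A^{-1}=K^{-1}+K^{-2}$. $\square$

Now fix $B=e^\tau\boldsymbol\sigma$. For $s>0$, define the soft cutoffs

$$N_s=(1+B^2/s^2)^{-1},\qquad G_s=\frac1s\int_0^sN_t\,dt=\gamma(B/s),\qquad\gamma(y)=1-y\arctan\frac1y .$$

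Let $\dot G_s$ be the derivative in $s$. Elementary estimates give

$$\tfrac13N_s\le G_s\le N_s,\qquad\gamma(y)\le\frac1{1+y},\qquad0\le s\dot G_s=N_s-G_s\lesssim G_s\min\{1,B/s\}. \tag{6}$$

**Proposition 6.** *Let $\rho,\rho_1,\dots,\rho_M$ be the output states of independent, identically distributed codewords. Let $A_s$ be given by (5) with $r=(\rho/s)^{1/2}$ and $G=G_s$. Put*

$$Y_t=\sum_{m=1}^MN_t^{1/2}(\rho_m/t)^2N_t^{1/2},\qquad D_s=\frac1s\int_0^sN_t^{1/2}\,\mathbb E\varphi(Y_t)\,N_t^{1/2}\,dt .$$

*Then some code of size $M$ satisfies*

$$p_{\rm err}\le\Pr[Z\le\tau+\xi]+\int_0^\infty\operatorname{Tr}\big[(\mathbb EA_s)(5s\dot G_s+128D_s)\big]\,ds. \tag{7}$$

*Here $Z$ is the Nussbaum–Szkoła variable of $(\rho,\boldsymbol\sigma)$, averaged over $\rho$, and $\xi$ is an independent variable with a universal integrable law.*

*Proof. Step 1: counting eigenvalues.* This step uses a layer-cake representation related to [25]. Let $\Lambda$ be as in Lemma 3, and put $h(y)=2(1-1/y)_+$. For a family $\tilde G_s\ge0$, set

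$$\mathcal J[\tilde G]=\int_0^\infty\operatorname{Tr}h\big(s^{-1}\rho^{1/2}\tilde G_s\rho^{1/2}\big)\,ds .$$

This functional is monotone in $\tilde G$. The number of eigenvalues of $\rho^{1/2}(s+\Lambda)^{-1}\rho^{1/2}$ above $y$ equals the number of eigenvalues of $\rho-y\Lambda$ above $ys$. Hence

$$\mathcal J[(1+\Lambda/s)^{-1}]=\int_1^\infty2y^{-3}\operatorname{Tr}(\rho-y\Lambda)_+\,dy\le\operatorname{Tr}(\rho-\Lambda)_+ .$$

By (6),

$$(1+\Lambda/s)^{-1}\ge\gamma(\Lambda/s)\ge G_s':=\frac1s\int_0^st^2(t^2+B^2+\Lambda^2)^{-1}dt .$$

So Lemma 3 yields a code with $p_{\rm err}\le1-\mathbb E\mathcal J[G']$. Moreover,

$$G_s-G_s'=\frac1s\int_0^sN_t^{1/2}\varphi(4Y_t)N_t^{1/2}\,dt .$$

This operator is positive semidefinite and independent of $\rho$, and its mean is at most $4D_s$.

*Step 2: removing the other codewords.* Fix $s$, and put $X=rG_sr$ and $X'=rG_s'r$. Let $Q$ project onto the eigenspaces of $X$ above $1$, and denote compression to $Q$ by a subscript.

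Interlacing gives $\operatorname{Tr}h(X')\ge\operatorname{Tr}h(X_Q')$. Since $8\varphi-h$ is nondecreasing and $X_Q'\le X_Q$,

$$\operatorname{Tr}h(X)-\operatorname{Tr}h(X')\le8\big[\operatorname{Tr}\varphi(X_Q)-\operatorname{Tr}\varphi(X_Q')\big].$$

Write $X_Q'=X_Q^{1/2}TX_Q^{1/2}$ with $0\le T\le1$. Concavity of $\varphi$ gives

$$\operatorname{Tr}\varphi(X_Q')=\operatorname{Tr}\varphi(T^{1/2}X_QT^{1/2})\ge\operatorname{Tr}T\varphi(X_Q).$$

The bracket above is therefore at most $\operatorname{Tr}Q(1+X)^{-1}(X-X')$. Next, $Q(1+X)^{-1}\le2X(1+X)^{-2}$ and $rX(1+X)^{-2}r=KG_sK\le2A_s$. It follows that

$$\mathcal J[G]-\mathcal J[G']\le32\int_0^\infty\operatorname{Tr}A_s(G_s-G_s')\,ds .$$

*Step 3: integrating by parts.* Let $\psi(y)=(y-1)_+^2/y$, so that $y\psi'(y)-\psi(y)=h(y)$. The function $s\operatorname{Tr}\psi(X)$ vanishes for small $s$ and for large $s$. Its derivative is

$$-\operatorname{Tr}h(X)+\operatorname{Tr}\psi'(X)\,r(s\dot G_s)r .$$

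Also $\int\operatorname{Tr}r(s\dot G_s)r\,ds=\operatorname{Tr}\rho=1$, and

$$1-\psi'(y)=\min\{1,y^{-2}\}\le\frac1{1+y}+\frac{2y}{(1+y)^2}.$$

With Lemma 5, this gives

$$1-\mathcal J[G]\le\int_0^\infty\operatorname{Tr}s\dot G_s(K+2KG_sK)\,ds\le\int_0^\infty\operatorname{Tr}s\dot G_s\big(\varphi(\rho/s)+5A_s\big)\,ds .$$

Expand the term containing $\varphi(\rho/s)$ in the eigenspaces of $\rho$ and $\boldsymbol\sigma$, and substitute $s=e^{\tau+y}\mu_b$. The term equals $\Pr[Z\le\tau+\xi_1+\xi_2]$, where $\xi_1$ has distribution function $\gamma(e^{-y})$ and $\xi_2$ is an independent logistic variable. Take expectations and combine the three steps. $\square$

### B. A Suitable Choice of Random Code

From here until the end of the proof we assume $V_\varepsilon>0$. To draw a codeword, first choose $u\in[0,1]$, and then draw the letters independently from

$$P_u=P^*+\frac u{\sqrt n}(\delta_{x_0}-P^*).$$

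- In Cases a) and d), $u=0$.
- In Case b), $x_0\in\mathcal X_C$ has $b_{x_0}\ne0$, and $u$ has a fixed smooth density $\pi$ with compact support in $(0,1)$.
- In Case c), $x_0\in\mathcal X_C$ is not regular, and $u=1$.

Let $\rho$ be the resulting output state. Put

$$\mathsf O(t)=\mathbb E\rho^{1+it},\qquad o_u(t)=\sum_xP_u(x)\rho_x^{1+it},$$

so that $\mathsf O(t)=\mathbb E\,o_u(t)^{\otimes n}$.

For a single-letter operator $X$, write $X^{[p]}=\sigma^{-\frac{p-1}{2p}}X\sigma^{-\frac{p-1}{2p}}$ and $\|X\|_{(p)}=\|X^{[p]}\|_p$. For $n$ letters, use $\boldsymbol\sigma$ in place of $\sigma$. These norms are multiplicative under tensor products, nondecreasing in $p$, and log-convex in $1/p$ [26]. Finally, define

$$\nu_p=n^{-\frac1{2p}-\kappa(1-\frac1p)} .$$

**Lemma 7.** *Let $p\in\{1,2,16\}$, and write $\bar t=t_1+\dots+t_p$. For every sufficiently small fixed $t_0>0$,*

$$\int_{[-t_0,t_0]^p}\Big|\operatorname{Tr}\big[\boldsymbol\sigma^{-i\bar t}\,\mathsf O(t_1)^{[p]}\cdots\mathsf O(t_p)^{[p]}\big]\Big|\,dt\lesssim\nu_p^p .$$

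*Proof.* Denote the trace by $\mathsf T(t)$. The block matrix with diagonal entries $o_u(0)$ and off-diagonal entries $o_u(t),o_u(t)^*$ is positive semidefinite. Hence

$$\|o_u(t)\|_{(2p)}\le\|o_u(0)\|_{(2p)}=1+O(1/n).$$

The first-order term vanishes because $o_u(0)-\sigma$ is traceless. Thus $\|\mathsf O(t)\|_{(2p)}\lesssim1$. By log-convexity and Hölder's inequality,

$$|\mathsf T(t)|\lesssim\prod_{j=1}^p\|\mathsf O(t_j)\|_1^{1/(2p-1)}. \tag{8}$$

In Cases a) and c), the support of $P_u$ is not singular. So two of its states have unit eigenvectors $e,e'$ with $\langle e,e'\rangle\ne0$ and distinct eigenvalues $\lambda,\lambda'>0$. For every unitary $U$,

$$1-\operatorname{Re}\operatorname{Tr}Uo_u(t)\gtrsim\Big(\min_{x\in\operatorname{supp}P_u}P_u(x)\Big)\big(\|\lambda^{it}Ue-e\|^2+\|\lambda'^{it}Ue'-e'\|^2\big).$$

Since $U$ preserves $\langle e,e'\rangle$, the two norms add up to at least $|\langle e,e'\rangle|\,|(\lambda'/\lambda)^{it}-1|$. For $|t|\le t_0$ we therefore obtain

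$$\|\mathsf O(t)\|_1\le e^{-cnt^2}\ \text{ in Case a)},\qquad\|\mathsf O(t)\|_1\le e^{-c\sqrt n\,t^2}\ \text{ in Case c)}. \tag{9}$$

*Case a).* By (8) and (9), the integral is $\lesssim n^{-p/2}=\nu_p^p$.

*Case b).* Put $\omega_t=e^{-itL}\rho_{x_0}^{1+it}$ and $\chi=\operatorname{Tr}\omega_t$. Then $|\chi|\le1$ and $\chi=1+ib_{x_0}t+O(t^2)$. With $\eta=u/\sqrt n$, equation (1) gives

$$e^{-itL}o_u(t)=\sigma+\eta(\omega_t-\sigma)=e^{\eta(\chi-1)}f(\eta),$$

where $f$ is entire and $f(\eta)=\sigma+\eta(\omega_t-\chi\sigma)+O(\eta^2)$.

The linear term is traceless, so $\|f(\eta)\|_{(2)}=1+O(|\eta|^2)$ for small complex $\eta$. Hence $f(u/\sqrt n)^{\otimes n}$ is bounded in trace norm for complex $|u|\le2$. By Cauchy's estimates, so is each of its derivatives on $[0,1]$. Repeated integration by parts gives, for every fixed $k$,

$$\|\mathsf O(t)\|_1=\Big\|\int_0^1\pi(u)\,e^{\sqrt n\,u(\chi-1)}f(u/\sqrt n)^{\otimes n}\,du\Big\|_1\lesssim(1+\sqrt n\,|t|)^{-k}.$$

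Taking $k=4p$ in (8) gives the bound $n^{-p/2}$.

*Cases c) and d).* Here $\mathsf T(t)=f_\eta(t)^n$, where $f_\eta$ is the corresponding single-letter trace and $\eta=u/\sqrt n$. At $\eta=0$ we have $o_0(t)=e^{itL}\sigma$, so

$$f_0(t)=\operatorname{Tr}\sigma e^{i\bar t(L-\log\sigma)} .$$

By (2), this is the characteristic function of a variable with variance $v(P^*)>0$. Thus $|f_0(t)|\le e^{-c\bar t^2}$, and the integral is $\lesssim n^{-1/2}$. This settles Case d).

In Case c), $f_\eta(0)=1+O(\eta^2)$ is real. The derivatives of $f_\eta$ in $t$ at $t=0$ are purely imaginary, since each is $i$ times a sum of traces of products of two Hermitian operators. Taylor's theorem then gives

$$\log|f_\eta(t)|\le\log|f_0(t)|+O(\eta^2+\eta|t|^2).$$

So $|\mathsf T(t)|\lesssim\exp(-cn\bar t^2+O(\sqrt n\,|t|^2))$. By (8) and (9), also $|\mathsf T(t)|\lesssim\exp(-c\sqrt n\,|t|^2)$.

A weighted geometric mean of these two bounds, with a small weight on the first, gives $|\mathsf T(t)|\lesssim\exp(-cn\bar t^2-c\sqrt n\,|t|^2)$. The integral is $\lesssim n^{-1/2}n^{-(p-1)/4}=\nu_p^p$. $\square$

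### C. Occupation near the Threshold

For a family of operators $F=(F_s)_{s>0}$, define the norm

$$|||F|||_p=\Big(e^{-\tau}\int_0^\infty\operatorname{Tr}|F_s|^p\,ds\Big)^{1/p}.$$

All estimates in this subsection are uniform in $\tau$.

We apply (5) in two settings, indexed by $\beta\in\{1,2\}$. In both, $r^2=(\rho/s)^\beta$. We take $G=G_s$ if $\beta=1$, and $G=N_s$ if $\beta=2$.

Let $Q_0$ be the spectral projection of $K$ for $[0,2]$. For $j\ge1$, let $Q_j$ be the one for $(2^j,2^{j+1}]$. Put $A_j=AQ_j$.

For $i\in\mathbb Z$, let $R_i$ project onto the shell $i-1\le\log(s/B)<i$. On this shell, $G$ is within constant factors of $g_i=\min\{1,e^{2i}\}$. Define

$$F_{ij}=e^\tau R_iG^{1/2}(\mathbb EA_j)G^{1/2}R_i .$$

Fix a Schwartz function $\vartheta\ge0$ with $\vartheta\ge1$ on $[-1,1]$, of the form $\vartheta(y)=\int_{-t_0}^{t_0}\hat\vartheta(t)e^{ity}dt$. Here $t_0$ is a small constant.

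**Lemma 8.** *For $p\in\{1,2,16\}$,*

$$|||F_{ij}|||_p\lesssim\alpha_j\,g_i\,e^{-i(1-1/p)}\,\nu_p,$$

*where $\alpha_j=1+j$ if $\beta=1$, and $\alpha_j=2^{j/2}$ if $\beta=2$. For $\beta=2$, the bound for $j=0$ also holds with $A_0+\varphi(r^2)$ in place of $A_0$.*

*Proof.* By Lemma 5,

$$A_j\le2(A^{-1}+2^{-j-1})^{-1}\lesssim\min\{2^j,r^2,r^4\}.$$

Thus $A_j\lesssim\psi(\rho/s)$ for a scalar function $\psi$ with $\sum_{l\in\mathbb Z}e^{-l}\sup_{|\log y-l|\le1}\psi(y)\lesssim\alpha_j$. For $\beta=2$, the same holds for $\varphi(r^2)$ with the bound $\alpha_0$.

The projection onto $|\log(\rho/s)-l|\le1$ is at most $e^{1-l}s^{-1}\rho\,\vartheta(\log\rho-\log s-l)$. Put

$$H(y)=\mathbb E\,\rho\,\vartheta(\log\rho-y)=\int\hat\vartheta(t)e^{-ity}\mathsf O(t)\,dt .$$

By the triangle inequality, it suffices to prove, uniformly in $l$, that

$$|||e^\tau s^{-1}R_iH(\log s+l)R_i|||_p^p\lesssim e^{-i(p-1)}\nu_p^p .$$

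On the range of $R_i$ we have $\boldsymbol\sigma\lesssim se^{-\tau-i}$. Also $\operatorname{Tr}(R_iXR_i)^p\le\operatorname{Tr}R_iX^p$ for $X\ge0$. Substituting $y=\log s$, the left side is at most a constant times

$$e^{-i(p-1)}\int\operatorname{Tr}\Big[\vartheta(y-\tau-i-\log\boldsymbol\sigma)\,\big(H(y+l)^{[p]}\big)^p\Big]\,dy .$$

Insert the Fourier representation of each of the $p$ factors. The integral over $y$ produces $2\pi\hat\vartheta(\bar t)\,\boldsymbol\sigma^{-i\bar t}$ times a scalar phase. Lemma 7 completes the proof. $\square$

Lemma 8 does not decay in $j$. A large $j$ corresponds to vectors that have very little weight beyond the cutoff. The next lemma shows that such vectors cannot place that weight in a single shell.

**Lemma 9.** *For all $i$ and $j$, we have $|||F_{ij}|||_1\lesssim(1+|i|)\,2^{-j/4}\nu_1$.*

*Proof.* The case $j=0$ is contained in Lemma 8. Let $j\ge1$ and $k=2^j$. For a fixed codeword, put

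$$\mathcal D=\int_0^\infty\operatorname{Tr}A_jR_iG\,ds,$$

so that $|||F_{ij}|||_1=\mathbb E\mathcal D$. From $A\le K\le r^2$ and $G_r\le K^{-1}$ we get

$$A_j\le2kQ_j,\qquad\operatorname{Tr}A_jG\le\operatorname{Tr}Q_j,\qquad\int_0^\infty\operatorname{Tr}Q_j\,ds\le k^{-1/\beta}\le k^{-1/2}. \tag{10}$$

Hence $\mathcal D\le k^{-1/2}$, which suffices if $k>n^2$. Assume from now on that $k\le n^2$.

Fix $x_1\in\mathcal X_\varepsilon$ with $v_{x_1}>0$. The probability that $x_1$ occurs fewer than $nP^*(x_1)/2$ times is exponentially small, and (10) covers those codewords. For the others, we distinguish two cases.

*Suppose that $\rho_{x_1}$ does not commute with $\sigma$.* For each letter $x$,

$$\operatorname{Tr}\rho_x^{1/2}\sigma^{it}\rho_x^{1/2}\sigma^{-it}=1-\tfrac12\big\|\rho_x^{1/2}-\sigma^{it}\rho_x^{1/2}\sigma^{-it}\big\|_2^2\in[0,1].$$

For $x=x_1$ and $|t|\le t_0$, this is at most $e^{-ct^2}$.

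Let $W=\varphi(r^2/k)^{1/2}$. Then $W^2\le\min\{1,\rho/s\}$, and $\int_0^\infty\min\{1,\lambda/s\}\min\{1,\lambda'/s\}\,ds\le2\sqrt{\lambda\lambda'}$. Expanding in the eigenspaces of $\rho$ gives

$$\int_0^\infty\|W\boldsymbol\sigma^{it}W\|_2^2\,ds\le2\operatorname{Tr}\rho^{1/2}\boldsymbol\sigma^{it}\rho^{1/2}\boldsymbol\sigma^{-it}\le2e^{-cnt^2}. \tag{11}$$

Since $Q_j\le2\varphi(K/k)\le2W^2$, we can write $A_j=WXW$ with $\|X\|_2\le4k(\operatorname{Tr}Q_j)^{1/2}$.

Choose a bounded function $\chi$ on $[1,2]$ with integral one and vanishing moments of orders $1$ to $9$. Put

$$\Delta=\sqrt n\,k^{-1/8}\ge n^{1/4},\qquad\vartheta_\Delta(y)=\int_1^2\vartheta(y-\Delta w)\chi(w)\,dw .$$

Then $|\vartheta_\Delta(y)|\lesssim\Delta^{-1}1\{y\ge0\}+\Delta^{-16}$. The Fourier transform of $\vartheta-\vartheta_\Delta$ is supported in $[-t_0,t_0]$ and is $O((\Delta|t|)^{10})$.

Let $\Upsilon=\log(s/B)-i$. We have $R_iG\lesssim g_i\vartheta(\Upsilon)$, and $G\gtrsim g_i$ on the subspace $\Upsilon\ge0$. Therefore

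$$\operatorname{Tr}A_jR_iG\lesssim\Delta^{-1}\operatorname{Tr}A_jG+\Delta^{-16}\operatorname{Tr}A_j+\big|\operatorname{Tr}A_j(\vartheta-\vartheta_\Delta)(\Upsilon)\big| .$$

Integrate over $s$. Use (10) for the first two terms. For the last, use Fourier inversion, Cauchy–Schwarz, (10) and (11). The result is

$$\mathcal D\lesssim\Delta^{-1}k^{-1/2}+\Delta^{-16}k+k\int(\Delta|t|)^{10}e^{-cnt^2}dt\lesssim k^{-1/4}n^{-1/2}.$$

*Suppose that $\rho_{x_1}$ commutes with $\sigma$.* Diagonalize both states on the positions that carry $x_1$. Let $Z_1$ be the log-likelihood ratio of these positions. Its variance is $\gtrsim n$.

In each diagonal block, rescale $s$ by the eigenvalue of the diagonalized factor of $\rho$. This shows that $\mathcal D=\mathbb E\,\mathcal D'(\tau-Z_1)$, where $\mathcal D'(\tau)$ is the same integral formed from the remaining positions.

For those positions, write $G^\tau$ for the cutoff and $H_\tau=r^{-2}+G_r^\tau$. Define

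$$\Xi(\tau)=\int_0^\infty\operatorname{Tr}(1+kH_\tau)^{-2}\,ds,$$

with the trace taken over the support of $r$. This function is nondecreasing, and $H_\tau\ge r^{-2}$ gives $0\le\Xi\lesssim k^{-1/2}$.

Let $w=|i|+w_0$ with $w_0$ a large constant. Then $G^\tau-G^{\tau+w}\ge\frac12R_iG^\tau$. Klein's inequality for the convex function $(1+ky)^{-2}$ gives

$$\operatorname{Tr}(1+kH_{\tau+w})^{-2}-\operatorname{Tr}(1+kH_\tau)^{-2}\ge\operatorname{Tr}2k(1+kH_\tau)^{-3}(G^\tau-G^{\tau+w}).$$

Since $kH_\tau<1$ on the range of $Q_j$, we have $2k(1+kH_\tau)^{-3}\ge A_j/8$. Thus $\mathcal D'(\tau)\lesssim\Xi(\tau+w)-\Xi(\tau)$. Averaging over $Z_1$ and using (4) gives

$$\mathcal D\lesssim(1+|i|)\,k^{-1/2}n^{-1/2}.\qquad\square$$

### D. Asymptotics of Achievability

**Proposition 10.** *If $V_\varepsilon>0$, then $\log M^*(n,\varepsilon)\ge\tau_n+\kappa\log n-O(1)$.*

*Proof.* Apply Proposition 6 to the random code of Section III-B, with $M=\lfloor n^\kappa e^\tau\rfloor$. We show that the integral in (7) is $\lesssim n^{-1/2}$.

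For the term containing $s\dot G_s$, take $\beta=1$. Use (6) and the geometric mean of the bounds in Lemma 8 (with $p=1$) and Lemma 9:

$$\int_0^\infty\operatorname{Tr}(\mathbb EA_s)s\dot G_s\,ds\lesssim\sum_{i,j}\min\{1,e^{-i}\}\big[(1+j)g_i(1+|i|)2^{-j/4}\big]^{1/2}\nu_1\lesssim n^{-1/2}.$$

For the term containing $D_s$, we interpolate between the two lemmas. Both $\log\nu_p$ and the interpolation weights are affine in $1/p$. For $\beta=1$, interpolation between $p=1$ and $p=16$ gives

$$|||F_{ij}|||_8\lesssim\big[(1+|i|)2^{-j/4}\big]^{1/15}\big[(1+j)e^{-|i|/2}\big]^{14/15}\nu_8 .$$

For $\beta=2$, interpolation between $p=1$ and $p=2$ gives

$$|||F_{ij}|||_{8/7}\lesssim\big[(1+|i|)2^{-j/4}\big]^{3/4}\big[2^{j/2}e^{-|i|/2}\big]^{1/4}\nu_{8/7}.$$

The latter bound also holds when $\varphi(r^2)$ is added to $A_0$. Both bounds decay exponentially in $|i|$ and in $j$.

For $F\ge0$, the triangle inequality applied to $F^{1/2}=\sum_iR_iF^{1/2}$ gives $|||F|||_p^{1/2}\le\sum_i|||R_iFR_i|||_p^{1/2}$. Summing first over $i$ and then over $j$, we find

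$$|||e^\tau G_s^{1/2}(\mathbb EA_s)G_s^{1/2}|||_8\lesssim\nu_8,\qquad|||e^\tau\,\mathbb E\varphi\big(N_s^{1/2}(\rho/s)^2N_s^{1/2}\big)|||_{8/7}\lesssim\nu_{8/7}.$$

For the second bound we used $\varphi(N_s^{1/2}r^2N_s^{1/2})=N_s^{1/2}KN_s^{1/2}$ and $K\le\varphi(r^2)+A$.

Lemma 4 now gives $|||\mathbb E\varphi(Y_s)|||_{8/7}\lesssim Me^{-\tau}\nu_{8/7}$. Since $N_t\le3G_s$ for $t\le s$,

$$\|G_s^{-1/2}D_sG_s^{-1/2}\|_{8/7}\le\frac3s\int_0^s\|\mathbb E\varphi(Y_t)\|_{8/7}\,dt .$$

The inequalities of Hölder and Hardy therefore yield

$$\int_0^\infty\operatorname{Tr}(\mathbb EA_s)D_s\,ds\lesssim Me^{-\tau}\nu_8\,\nu_{8/7}=Me^{-\tau}n^{-\kappa-1/2}\le n^{-1/2}.$$

It remains to bound the first term of (7). Given $u$, the variable $Z$ is a sum of $n$ independent and identically distributed terms. Each has mean $C$ and variance $v(P^*)+O(n^{-1/2})$. By (3),

$$p_{\rm err}\le\mathbb E\,\Phi\bigg(\frac{\tau-nC}{\sqrt{nv(P_u)}}\bigg)+O(n^{-1/2}),$$

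uniformly in $\tau$. Either $v(P^*)=V_\varepsilon$ or $z=0$. So the right side is at most $\varepsilon$ if $\tau$ is $\tau_n$ minus a sufficiently large constant. $\square$

### E. Asymptotics of the Converse

**Proposition 11.** *If $V_\varepsilon>0$, then every code with $p_{\rm err}\le\varepsilon$ satisfies $\log M\le\tau_n+\kappa\log n+O(1)$, with or without shared entanglement.*

*Proof.* By Lemma 2(i), it suffices to find $\Lambda$ such that

$$\operatorname{Tr}\Lambda\lesssim n^{\kappa-1/2}e^{\tau_n}\quad\text{and}\quad1-\operatorname{Tr}(\rho_{\mathbf x}-\Lambda)_+\ge\varepsilon+n^{-1/2}\ \text{ for all }\mathbf x. \tag{12}$$

The second quantity is nondecreasing in $\Lambda$. We may therefore build $\Lambda$ as a sum and use one summand for each $\mathbf x$.

For a summand $e^\tau\omega^{\otimes n}$, the bound in Lemma 2(ii) equals $\Pr[Z+\xi\le\tau]$. Here $Z$ belongs to $(\rho_{\mathbf x},\omega^{\otimes n})$ and $\xi$ is logistic. We only use states $\omega\gtrsim1$, so the terms of $Z$ are uniformly bounded. For every constant $k$ there is then a constant $k'$ such that

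$$\Pr[Z+\xi\le\bar Z+z\varsigma+k']\ge\varepsilon+k/\sqrt n. \tag{13}$$

Indeed, if $\varsigma$ exceeds a large constant, this follows from (3) and $\varsigma\lesssim\sqrt n$. Otherwise it follows from Chebyshev's inequality.

*A dual observable.* Put $d_x=z(v_x-V_\varepsilon)/(2\sqrt{V_\varepsilon})$. The linear program $\max_{P\in\Pi}\sum_xP(x)d_x$ has value zero and optimal set $\Pi_\varepsilon$. By strict complementarity [27], there is a Hermitian $\Theta$ with $\operatorname{Tr}\Theta\sigma=0$ such that the slacks $e_x=\operatorname{Tr}\Theta\rho_x-d_x$ vanish on $\mathcal X_\varepsilon$ and are positive on $\mathcal X_C\setminus\mathcal X_\varepsilon$.

Fix $\mathbf x$ with type $P$. Let $n_1$ count its letters in $\mathcal X_C\setminus\mathcal X_\varepsilon$, and let $n_2$ count its letters outside $\mathcal X_C$. Set

$$\delta=\|\sigma_P-\sigma\|_1,\qquad\zeta=n_1/\sqrt n+n_2,\qquad d=\sum_xP(x)d_x=\operatorname{Tr}\Theta(\sigma_P-\sigma)-\sum_xP(x)e_x .$$

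Call $P$ *near* if $\delta\le n^{-1/4}$ and $n_1+n_2\le n^{3/4}$, and *far* otherwise.

*Far types.* Take $\omega=(\sigma+\sigma_P)/2$. Convexity of the relative entropy and Pinsker's inequality give

$$\bar Z\le n\sum_xP(x)D(\rho_x\|\sigma)-\frac n2D(\sigma_P\|\sigma)\le nC-cn_2-\frac{n\delta^2}4 .$$

Also $\varsigma=\sqrt{nv(P)}+O(\sqrt n\,\delta)$. The number $z(\sqrt{v(P)}-\sqrt{V_\varepsilon})$ equals $d$ times a factor in $[c,2]$. Hence it is at most $O(\delta+n_2/n)-cn_1/n$. Together, these bounds give

$$\bar Z+z\varsigma\le\tau_n-c(n\delta^2+\zeta)+O(1)\le\tau_n-cn^{1/4}.$$

By (13), the summand $e^{\tau_n-cn^{1/4}}\omega^{\otimes n}$, with a smaller $c$, handles this type. There are polynomially many types, so the total trace of these summands is negligible in (12).

*Near types.* Take the single state $\omega=\sigma_n\propto\exp(\log\sigma+\Theta/\sqrt n)$. Its normalizing constant is $1+O(1/n)$, so

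$$D(\rho_x\|\sigma_n)=D(\rho_x\|\sigma)-\frac{\operatorname{Tr}\Theta\rho_x}{\sqrt n}+O(1/n).$$

Thus $\bar Z\le nC-\sqrt n\,d-c\zeta+O(1)$. Since $d=O(n^{-1/4})$ and $\varsigma=\sqrt{nv(P)}+O(1)$, we also have $z\varsigma=z\sqrt{nV_\varepsilon}+\sqrt n\,d+O(1)$. Consequently, for some constant $c_1>0$,

$$\bar Z+z\varsigma\le\tau_n-c_1\zeta+O(1). \tag{14}$$

Let $\tau$ be $\tau_n$ plus a large constant, and put $B=e^\tau\sigma_n^{\otimes n}$. In Cases a) and b), the summand $B$ completes (12).

*Cases c) and d).* Here we must reduce the trace of $B$. Let $I$ be the sum over the $n$ positions of the observable $L-\log\sigma_n$, minus $\tau$. We use the summand

$$\Lambda_0=B^{1/2}(1+n^{-2\kappa}I^2)^{-1}B^{1/2}.$$

In the state $\sigma_n^{\otimes n}$, the observable $I$ is a sum of independent variables. By (2), its variance is $\gtrsim n$. So (4) gives $\operatorname{Tr}\Lambda_0\lesssim n^{\kappa-1/2}e^\tau$, as required.

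Put $\tau'=\tau-c_1\zeta$ and $B'=e^{-c_1\zeta}B$. Then

$$\Lambda_0^{-1}\le B'^{-1}+e^{-c_1\zeta}n^{-2\kappa}\,B'^{-1/2}I^2B'^{-1/2}.$$

Insert this into Lemma 2(ii), and use $(X+Y)^{-1}\ge X^{-1}-X^{-1}YX^{-1}$ with $X=1+\lambda_aB'^{-1}$. With $\rho=\rho_{\mathbf x}$ and $f(y)=1/(2\cosh(y/2))$, we obtain

$$1-\operatorname{Tr}(\rho-\Lambda_0)_+\ge\Pr[Z+\xi\le\tau']-e^{-c_1\zeta}n^{-2\kappa}\big\|I\,f(Z-\tau')\rho^{1/2}\big\|_2^2 .$$

In the last term, $Z$ is the map of Section II-B, and $I$ acts by left multiplication. By (13) and (14), it now suffices to prove

$$\big\|I\,f(Z-\tau')\rho^{1/2}\big\|_2^2\lesssim n^{2\kappa-1/2}(1+\zeta)^2, \tag{15}$$

with a constant that does not depend on $\tau$.

For a near type, (2) gives $v(P)=v(P^*)+O(n^{-1/4})$. Split the positions into two halves, dividing the occurrences of each letter as evenly as possible. Then $Z=Z_1+Z_2$, and both parts have variance $\gtrsim n$.

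Left multiplication by $I$ equals $Z-\tau-J_1-J_2$. Here $J_1$ and $J_2$ are the sums, over the two halves, of the self-adjoint single-letter maps

$$J_x:X\mapsto X\log\rho_x-LX .$$

By (4), the contribution of $Z-\tau$ to (15) is $\lesssim n^{-1/2}(1+\zeta)^2$. By symmetry, it remains to bound the contribution of $J_1$.

Write $\rho'$ for the state of the first half, and let $F(y)=J_1f(Z_1+y)\rho'^{1/2}$. Decompose along the spectrum of $Z_2$, which commutes with $J_1$. By (4), Sobolev's inequality on unit intervals, and Plancherel's theorem,

$$\mathbb E\|F(Z_2-\tau')\|_2^2\lesssim\frac1{\sqrt n}\int\big(\|F\|_2^2+\|F'\|_2^2\big)dy\lesssim\frac1{\sqrt n}\int(1+t^2)|\hat f(t)|^2\,\big\|J_1e^{itZ_1}\rho'^{1/2}\big\|_2^2\,dt .$$

The vector $e^{itZ_1}\rho'^{1/2}$ is a tensor product of the unit vectors $\psi_x=\sigma_n^{-it}\rho_x^{1/2+it}$. Hence

$$\big\|J_1e^{itZ_1}\rho'^{1/2}\big\|_2^2\le\sum_i\|J_{x_i}\psi_{x_i}\|_2^2+\Big(\sum_i|\langle\psi_{x_i},J_{x_i}\psi_{x_i}\rangle|\Big)^2 .$$

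Each $\psi_x$ is within $O(|t|/\sqrt n)$ of $\psi_x^0=\sigma^{-it}\rho_x^{1/2+it}$. Since $L$ commutes with $\sigma$, the letters contribute as follows.

- If $x$ is regular, then $J_x\psi_x^0=0$. Both $\|J_x\psi_x\|_2^2$ and $\langle\psi_x,J_x\psi_x\rangle$ are $O(t^2/n)$.
- If $x\in\mathcal X_C$ is not regular, we are in Case c), and $\langle\psi_x^0,J_x\psi_x^0\rangle=b_x=0$. The two quantities are $O(1)$ and $O(|t|/\sqrt n)$. There are at most $n_1\le\sqrt n\,\zeta$ such positions.
- At most $n_2\le\zeta$ positions remain, and there both quantities are $O(1)$.

In both cases, the total is $\lesssim n^{2\kappa}(1+t^4)(1+\zeta)^2$. Since $\hat f$ decays exponentially, (15) follows. $\square$

*Proof of Theorem 1.* Proposition 10 gives the lower bound without entanglement, and Proposition 11 gives the upper bound with it. $\square$

## IV. Conclusion and Open Problems

We have determined the third-order term, with a bounded remainder, for every finite classical-quantum channel with positive $\varepsilon$-dispersion. The coefficient depends on whether a single observable reveals the eigenvalues of the relevant output states, and on how the letters in $\mathcal X_C$ depart from this property.

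Three questions are not answered here. First, the theorem does not cover $V_\varepsilon=0$, where exotic channels already need separate treatment in the classical case [3], [5]. Second, it does not identify the constant term. Third, it assumes a finite input alphabet. For a general quantum channel, Proposition 10 applies to any finite ensemble with positive dispersion that attains the Holevo information. A matching converse cannot hold in that generality, since superlogarithmic corrections occur even for entanglement-breaking channels [15]. It would be useful to know which curvature conditions on the set of output states exclude them.
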